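\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\im}{Im}

\title{Complex singularities of planar $n$-body motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for generic masses, relative equilibria are the only motions of the planar Newtonian $n$-body problem that are entire functions of time. The main step is that a collision at a complex time is always a singularity. This also gives an explicit upper bound for the radius of convergence of a motion, and it limits the decay of the Fourier coefficients of a periodic motion in terms of its braid. For three bodies, the classification and both bounds hold for all masses.
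\end{abstract}
\maketitle

\section*{Introduction}

A motion of $n$ bodies under Newtonian gravitation is an analytic function of time, so it continues to complex times. Its complex singularities determine how far its Taylor series converges and, when it is periodic, how fast its Fourier coefficients decay. Cauchy's existence theorem bounds the distance to these singularities from below, as does the work of Sundman~\cite{Sundman} on three bodies in a regularized time. An upper bound requires showing that a singularity is present.

A relative equilibrium rotates rigidly at a constant rate, and so it is an entire function of time. We ask whether any other motion is entire. For two bodies none is, as may be read off from Kepler's equation~\cite{Wintner}. For more bodies, continuation to complex time has been used to prove nonintegrability~\cite{Tsygvintsev,Ziglin}. Those arguments study the variational equations along special solutions, and they do not locate a singularity of an arbitrary motion. We know of no earlier answer for $n\geq3$.

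The equations of motion are singular at a \emph{collision}, by which we mean a zero of a complexified squared distance. The difficulty is that a collision need not be a singularity of the solution. Distances are square roots, their signs may change under continuation, and the infinite forces may then cancel (see Example~\ref{Ex:hidden}). Similar cancellations arise in the finiteness problem for central configurations. They were studied for four bodies by Hampton and Moeckel~\cite{HM}, and for five by Albouy and Kaloshin~\cite{AK}. Jensen and Leykin~\cite{JL} proposed placing a valuation on the masses. Recently, Liu and Liu~\cite{LL} used a lexicographic valuation to prove generic finiteness for every $n$.

We adapt the argument of Liu and Liu to arbitrary bounded forces. Throughout, a \emph{motion} is a real solution of the planar problem with $n\geq 3$ positive masses $m=(m_1,\dotsc,m_n)$ and center of mass at the origin.\medskip

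\noindent{\bf Theorem A.} \ {\it
For each $n$ there is a nonzero polynomial $P_n\in\QQ[m_1,\dotsc,m_n]$ with the following property. If $P_n(m)\neq0$ and the positions in a motion extend holomorphically to a domain $D\subset\CC$, then there is no collision in $D$.}\medskip

Write $z_i\in\CC$ for the position of the $i$th body, and set $z_{ij}=z_i-z_j$ and $r_{ij}=|z_{ij}|$. Theorem~A implies that the shape $z_{ik}/z_{ij}$ of each triangle is a holomorphic function on $D$ that omits the values $0$ and $1$. The theorems of Picard and Landau then apply, and they answer our question.\medskip

\noindent{\bf Theorem B.} \ {\it
Suppose that $P_n(m)\neq0$. A motion is entire if and only if it is a relative equilibrium. Moreover, if its Taylor series at a real time $t_0$ converges for $|t-t_0|<R$, then for all distinct $i,j,k$ we have, at time $t_0$,
\[
  R\,\left|\frac{\dot z_{ik}}{z_{ik}}-\frac{\dot z_{ij}}{z_{ij}}\right|
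  \ \leq\ 2\left|\log\frac{r_{ik}}{r_{ij}}\right|+2C_0\,,
  \qquad C_0=\frac{\Gamma(1/4)^4}{4\pi^2}=4.376\ldots
\]}

This bound involves only three bodies, and its constants depend neither on $n$ nor on the masses.

The bodies in a periodic motion trace out a braid~\cite{Moore}. J\"oricke~\cite{Joricke} related the entropy of a braid to the annuli on which it may be represented holomorphically. Theorem~A allows us to use her inequality in celestial mechanics.\medskip

\noindent{\bf Theorem C.} \ {\it
Suppose that $P_n(m)\neq0$. Consider a motion of period $T$ in which some three or more bodies trace a pseudo-Anosov braid of dilatation $\lambda$. If the motion is holomorphic for $|\im t|<H$, then $H\leq \pi T/(4\log\lambda)$. Consequently, its Fourier coefficients $c_k\in\CC^n$ satisfy
\[
  \limsup_{|k|\to\infty}\|c_k\|^{1/|k|}\ \geq\ \exp\Bigl(-\frac{\pi^2}{2\log\lambda}\Bigr)\,.
\]}

When $n=3$, Theorems B and C hold for all positive masses. When $n=4$, it suffices that no three masses satisfy
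\begin{equation}\label{Eq:triple}
  m_i^{-1/2}\ =\ m_j^{-1/2}+m_k^{-1/2}\,.
\end{equation}
For every $n$ and all positive masses, we also show that a motion given by a finite Fourier series is a relative equilibrium.\medskip

\noindent{\bf Example.}
The figure-eight motion of three equal masses~\cite{CM,Moore} traces the braid $(\sigma_1\sigma_2^{-1})^3$, whose dilatation is $9+4\sqrt5$. By Theorem~C, it has a singularity within $0.273\,T$ of the real axis, and $\limsup\|c_k\|^{1/|k|}>0.18$.\hfill$\diamond$\medskip

Our answer is incomplete in one respect. For $n\geq4$, we do not decide whether the classification in Theorem~B holds for the remaining masses.

Section~\ref{S:one} complexifies the equations of motion and defines the exceptional masses. Sections~\ref{S:A}, \ref{S:B}, and~\ref{S:C} contain the proofs of Theorems A, B, and C, respectively. Section~\ref{S:final} treats three bodies, four bodies, and finite Fourier series.

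\section{Motions in complex time}\label{S:one}

We write $e=ij$ for a pair of distinct bodies, and call it an \emph{edge}. For $y\in K^n$, where $K$ is a field, set $y_e=y_{ij}:=y_i-y_j$. Ratios such as $y_e/z_e$ do not depend on the order of $i$ and $j$.

\subsection{Newton's equations}
A motion is a collision-free solution on a real interval $J$. Let $z_i$ be the position of the $i$th body and set $w_i:=\overline{z_i}$. Then
\begin{equation}\label{Eq:distance}
  r_{ij}^2\ =\ z_{ij}w_{ij}\,,\qquad r_{ij}=r_{ji}\neq0\,.
\end{equation}
The potential is $U=\sum_e u_e$, where $u_{ij}:=m_im_j/r_{ij}$. Define the \emph{forces}
\begin{equation}\label{Eq:forces}
  F_i\ :=\ \sum_{j\neq i}\frac{u_{ij}}{w_{ij}}
  \qquad\mbox{and}\qquad
  G_i\ :=\ \sum_{j\neq i}\frac{u_{ij}}{z_{ij}}\,.
\end{equation}
By~\eqref{Eq:distance}, $u_{ij}/w_{ij}=m_im_jz_{ij}/r_{ij}^3$. Thus Newton's equations are
\begin{equation}\label{Eq:Newton}
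  m_i\ddot z_i\ =\ -F_i\qquad\mbox{and}\qquad m_i\ddot w_i\ =\ -G_i\,.
\end{equation}
A \emph{relative equilibrium} is a motion of the form $z(t)=e^{\ii\omega t}z(0)$ with $\omega\in\RR$.

Let $D\subset\CC$ be a connected open set containing a subinterval of $J$. The motion is \emph{holomorphic on $D$} if the Cartesian coordinates of the bodies extend holomorphically from that subinterval to $D$. Equivalently, all $z_i$ and $w_i$ do so. Off the real axis, $w_i$ need not be the conjugate of $z_i$. We assume nothing about the continuation of the distances $r_e$. A \emph{collision} is a point of $D$ at which some product $z_ew_e$ vanishes. Collisions form a discrete subset of $D$.

\subsection{Exceptional masses}
Now regard $m,z,w,r,F,G$ as independent complex coordinates, with every $m_i$ nonzero. Let $X^\circ$ be the set of points satisfying~\eqref{Eq:distance} and~\eqref{Eq:forces}. Let $X$ be its closure in
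\[
  (\CC^\times)^n\times\CC^{2n}\times\CC^{\binom n2}\times\CC^{2n}\,.
\]
As $X^\circ$ is constructible, its classical and Zariski closures agree. The \emph{boundary} $\partial X:=X\smallsetminus X^\circ$ consists of the points of $X$ at which some $r_e$ vanishes. These are the collisions that can be approached with bounded forces.

Let $\calE_n\subset(\CC^\times)^n$ be the image of $\partial X$ under projection to the masses. We call its points \emph{exceptional}. By Chevalley's Theorem, $\calE_n$ is constructible and defined over $\QQ$.

\begin{Proposition}\label{P:collision}
If a motion is holomorphic on $D$ and has a collision in $D$, then its masses are exceptional.
\end{Proposition}

\begin{proof}
Choose a path in $D$ from the real interval to a collision $t_*$ that meets no collision before its end. Continue the distances $r_e$ along this path. Equations~\eqref{Eq:distance}--\eqref{Eq:Newton} persist, so we obtain a path in $X^\circ$. The functions $z,w,\ddot z,\ddot w$ are holomorphic at $t_*$, and hence $z,w,r,F,G$ remain bounded. Any limit point as $t\to t_*$ lies in $\partial X$.
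\end{proof}

\begin{Example}\label{Ex:hidden}
Let $m=(1,4,4)$, and set
\[
  z\ =\ w\ =\ (0,t,-t)\,,\qquad r_{12}=r_{13}=t\,,\qquad r_{23}=-2t\,.
\]
Then $F_2=4t^{-2}-4t^{-2}=0$, and all other forces vanish as well. This is an entire solution of~\eqref{Eq:distance}--\eqref{Eq:Newton} with a collision at $t=0$, so $(1,4,4)\in\calE_3$. It is not a motion, as its distances have different signs. However, those signs cannot be excluded by examining the equations near a complex collision.\hfill$\diamond$
\end{Example}

\section{Bounding the exceptional masses}\label{S:A}

We deduce Theorem~A from the following statement, in which two of the masses are arbitrary.

\begin{Theorem}\label{Th:generic}
Let $m\in(\CC^\times)^n$. If $m_1,\dotsc,m_{n-2}$ are algebraically independent over $\QQ(m_{n-1},m_n)$, then $m\notin\calE_n$.
\end{Theorem}

Its proof occupies the two subsections below.

\begin{Corollary}\label{C:P}
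There is a nonzero polynomial $P_n\in\QQ[m_1,\dotsc,m_n]$ that vanishes on $\calE_n$.
\end{Corollary}

\begin{proof}
Otherwise the constructible set $\calE_n$ contains a nonempty Zariski open set defined over $\QQ$. That open set contains every point with algebraically independent coordinates, contradicting Theorem~\ref{Th:generic}.
\end{proof}

Proposition~\ref{P:collision} and Corollary~\ref{C:P} together give Theorem~A.

We study $\partial X$ through the leading terms of~\eqref{Eq:forces}. Near $\partial X$ the forces are negligible in comparison with their individual terms, and we obtain a facial system, in the sense of Bernstein~\cite{Bernstein}, for the critical points of $U$. We combine its equations by Euler's relation, as is done for critical point equations in~\cite[Sect.~3.2]{FS}. The grouping of edges by depth, the depth graph, and the lexicographic valuation are due to Liu and Liu~\cite[Sects.~2--3]{LL}. They treat forces proportional to the positions, with constant masses. We need arbitrary bounded forces and varying masses, so we give the proofs in full.

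\subsection{Facial systems}
Let $K$ be a field of characteristic zero with a valuation $v\colon K^\times\to\Lambda$, where $\Lambda$ is an ordered abelian group. Thus
\[
  v(fg)=v(f)+v(g)\qquad\mbox{and}\qquad v(f+g)\geq\min\{v(f),v(g)\}\,,
\]
and we set $v(0)=\infty$. Consider a solution of~\eqref{Eq:distance} and~\eqref{Eq:forces} over $K$ with nonzero masses. Define
\[
  a_e:=v(z_e)\,,\qquad b_e:=v(w_e)\,,\qquad \mu_i:=v(m_i)\,,\qquad
  \gamma:=\min_e v(u_e)\,.
\]
We call $a_e$ and $b_e$ the \emph{depths} of $e$. Let $\calF$ be the set of edges with $v(u_e)=\gamma$. By~\eqref{Eq:distance},
\begin{equation}\label{Eq:depth}
  a_{ij}+b_{ij}\ \leq\ 2(\mu_i+\mu_j-\gamma)\,,
  \qquad\mbox{with equality exactly when }ij\in\calF\,.
\end{equation}
The solution is \emph{balanced} if $v(z_eG_i)>\gamma$ and $v(w_eF_i)>\gamma$ for all $e$ and $i$.

\begin{Lemma}\label{L:facial}
Consider a balanced solution, and let $\alpha$ be one of the depths $a_e$. Suppose that $y\in K^n$ satisfies $v(y_i)\geq\alpha$ for all $i$, and $y_i=y_j$ whenever $a_{ij}>\alpha$. Then
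\begin{equation}\label{Eq:facial}
  v\Bigl(\sum_{e\in\calF,\ a_e=\alpha}u_e\frac{y_e}{z_e}\Bigr)\ >\ \gamma\,.
\end{equation}
In particular,
\begin{equation}\label{Eq:Euler}
  v\Bigl(\sum_{e\in\calF,\ a_e=\alpha}u_e\Bigr)\ >\ \gamma\,.
\end{equation}
The same statements hold with $w$ and $b$ in place of $z$ and $a$.
\end{Lemma}

\begin{proof}
Collecting the two terms for each edge in~\eqref{Eq:forces} gives
\[
  \sum_i y_iG_i\ =\ \sum_e u_e\frac{y_e}{z_e}\,.
\]
The left side has valuation greater than $\gamma$, as the solution is balanced. On the right, a term with $a_e>\alpha$ is zero. A term with $a_e\leq\alpha$ has valuation at least $v(u_e)+\alpha-a_e$, which exceeds $\gamma$ unless $e\in\calF$ and $a_e=\alpha$. This proves~\eqref{Eq:facial}.

The conditions $v(z_i-z_j)\geq\alpha$ and $v(z_i-z_j)>\alpha$ define two equivalence relations on the bodies, and the second refines the first. Choose a representative of each class. Let $c(i)$ represent the class of $i$ for the first relation, and let $d(i)$ represent its class for the second. Then $y_i:=z_{d(i)}-z_{c(i)}$ satisfies the hypotheses. If $a_{ij}=\alpha$, then $c(i)=c(j)$, and so $v(y_{ij}-z_{ij})>\alpha$. Thus $v(y_e/z_e-1)>0$ for every term of~\eqref{Eq:facial}, which gives~\eqref{Eq:Euler}. The statements for $w$ follow by symmetry.
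\end{proof}

\subsection{The depth graph}
The \emph{depth graph} is a bipartite multigraph. Its left vertices are the distinct values $a_e$ for $e\in\calF$, and its right vertices are the distinct values $b_e$ for $e\in\calF$. Each $e\in\calF$ joins $a_e$ to $b_e$.

\begin{Lemma}\label{L:cycle}
Suppose that $\mu_{n-1}=\mu_n=0$, and that $N\mu_j<\mu_k$ whenever $k\leq n-2$, $j>k$, and $N$ is a positive integer. Then no solution is balanced.
\end{Lemma}

\begin{proof}
Suppose that some solution is balanced. The sum in~\eqref{Eq:Euler} cannot consist of a single term, so every vertex of the depth graph has degree at least two. The graph therefore contains a cycle $Z$, possibly of length two. The edges of $Z$ involve at least three bodies. Let $k$ be the least of these, so that $k\leq n-2$.

Let $\Delta$ be the set of $\delta\in\Lambda$ with $N|\delta|<\mu_k$ for all positive integers $N$. This is a convex subgroup, so $\Lambda/\Delta$ is ordered. We work in this quotient for the rest of the proof. There, $\mu_k>0$ and $\mu_j=0$ for $j>k$.

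Give a left vertex $a$ the \emph{height} $a$, and give a right vertex $b$ the height $-2\gamma-b$. By~\eqref{Eq:depth}, an edge of $Z$ that does not involve $k$ joins two vertices of equal height. An edge $kj$ of $Z$ joins vertices whose heights are the endpoints of the interval
\[
  I_j\ :=\ [-2\gamma-b_{kj}\,,\ a_{kj}]\,,
\]
which has length $2\mu_k>0$.

We claim that two such intervals share at most an endpoint. Let $kj$ and $kl$ be distinct edges of $Z$ with $a_{kj}\leq a_{kl}$. Their depths have the same sum, so $b_{kl}\leq b_{kj}$. As $z_{jl}=z_{kl}-z_{kj}$ and $w_{jl}=w_{kl}-w_{kj}$, we have $a_{jl}\geq a_{kj}$ and $b_{jl}\geq b_{kl}$. Applying~\eqref{Eq:depth} to the edge $jl$ gives
\[
  a_{kj}+b_{kl}\ \leq\ a_{jl}+b_{jl}\ \leq\ -2\gamma\,.
\]
Thus the top of $I_j$ is at most the bottom of $I_l$, as claimed.

Fix an edge $kj$ of $Z$, and let $h$ be the bottom of $I_j$. Color the vertices of $Z$ according to whether their height exceeds $h$. The edge $kj$ joins vertices of different colors. By the claim, no other edge of $Z$ does. This is impossible for a cycle.
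\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:generic}]
Order $\ZZ^{n-2}$ lexicographically. The field $\QQ(m)$ has a valuation that is trivial on $\QQ(m_{n-1},m_n)$ and sends $m_1,\dotsc,m_{n-2}$ to the standard basis vectors. Extend it to a valuation $\nu\colon\CC^\times\to\Lambda'$~\cite[Sect.~3.1]{EP}. For a nonzero Laurent series $f\in K:=\CC((\tau))$ with leading coefficient $\lc(f)$, set
\[
  v(f)\ :=\ \bigl(\ord f,\ \nu(\lc f)\bigr)\ \in\ \ZZ\times\Lambda'\,.
\]
With the lexicographic order, this is a valuation on $K$.

Suppose that a point $p\in\partial X$ lies over $m$. As $X^\circ$ is open and dense in $X$, some irreducible curve in $X$ passes through $p$ and meets $X^\circ$. Parametrizing a branch at $p$ gives a solution of~\eqref{Eq:distance} and~\eqref{Eq:forces} over $K$. Its coordinates are power series, and their constant terms are the coordinates of $p$.

We have $\mu_i=(0,\nu(m_i))$, so the hypothesis of Lemma~\ref{L:cycle} holds. Some $r_e$ has positive order, and hence the first component of $\gamma$ is negative. All of $z,w,F,G$ have nonnegative order. The solution is therefore balanced, which contradicts Lemma~\ref{L:cycle}.
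\end{proof}

\begin{Remark}
Theorem~\ref{Th:generic} allows masses of either sign, so it also applies to charges under Coulomb's law. If a planar configuration $(z,w,r)$ is in static equilibrium, then so is $(\tau z,\tau w,\tau r)$. Letting $\tau\to0$ gives a point of $\partial X$. Thus nonzero point charges that admit a static equilibrium in a plane satisfy the equation $P_n=0$.\hfill$\diamond$
\end{Remark}

\section{Proof of Theorem B}\label{S:B}

We need slightly less than the absence of collisions. Positive masses $m$ have the \emph{shape property} if, whenever a motion with these masses is holomorphic on a domain $D$, each ratio $z_e/z_f$ is holomorphic and nowhere zero on $D$. By Theorem~A, this holds when $P_n(m)\neq0$. We prove Theorems B and C for all masses with the shape property.

For distinct $i,j,k$, set $\sigma:=z_{ik}/z_{ij}$. Since $\sigma-1=z_{jk}/z_{ij}$, the shape property implies that $\sigma$ is holomorphic on $D$ and omits $0$ and $1$.

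\subsection{The radius of convergence}
We use the sharp form of Landau's Theorem, due to Hempel~\cite{Hempel} and Jenkins~\cite{Jenkins}. If $f$ is holomorphic on the unit disc and omits $0$ and $1$, then
\[
  |f'(0)|\ \leq\ 2|f(0)|\,\bigl(\bigl|\log|f(0)|\bigr|+C_0\bigr)\,.
\]
Apply this to $f(\zeta)=\sigma(t_0+R\zeta)$. At the real time $t_0$ we have $|\sigma|=r_{ik}/r_{ij}$ and $\dot\sigma/\sigma=\dot z_{ik}/z_{ik}-\dot z_{ij}/z_{ij}$. This gives the inequality of Theorem~B.

\subsection{Entire motions}
We first recall why a noncircular Kepler motion is not entire.

\begin{Lemma}\label{L:Kepler}
Let $\kappa>0$, and let $Z$ solve $\ddot Z=-\kappa Z/|Z|^3$ on a real interval. If $Z$ and $W:=\overline Z$ extend to entire functions, then $Z(t)=e^{\ii\omega t}Z(0)$ for some $\omega\in\RR$.
\end{Lemma}

\begin{proof}
The identity $\ddot Z\,\ddot W\,(ZW)^2=\kappa^2$ holds on the interval, and hence on $\CC$. Thus $ZW$ has no zeros, and $y:=1/|Z|=(ZW)^{-1/2}$ extends to an entire function. Conservation of the energy $h$ and of the angular momentum $c$ gives
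\[
  \dot y^2\ =\ Q(y)\ :=\ y^4(2h+2\kappa y-c^2y^2)\,.
\]
The polynomial $Q$ has degree at least five.

Suppose that $y$ is unbounded. Choose $t_1\in\CC$ such that $y_1:=y(t_1)$ is larger in modulus than every root of $Q$. On the ray $\{sy_1\mid s\geq1\}$, take the branch of $\sqrt Q$ whose value at $y_1$ is $\dot y(t_1)$, and set
\[
  t(s)\ :=\ t_1+\int_1^s\frac{y_1\,d\xi}{\sqrt{Q(\xi y_1)}}\,.
\]
By uniqueness for ordinary differential equations, $y(t(s))=sy_1$ for $s$ near $1$. Both sides are analytic in $s$, so this holds for all $s\geq1$. The integral converges as $s\to\infty$. Thus $y$ is unbounded near a finite point, which is impossible.

By Liouville's Theorem, $y$ is constant. Then $|Z|$ is constant, and conservation of angular momentum shows that $Z$ rotates at a constant rate.
\end{proof}

\begin{Theorem}\label{Th:entire}
For masses with the shape property, every entire motion is a relative equilibrium.
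\end{Theorem}

\begin{proof}
By Picard's Theorem, every ratio $z_{ik}/z_{ij}$ is constant. The center of mass is at the origin, so $z_i=\zeta_iZ$ for constants $\zeta_i$, where $Z:=z_{12}$. For real times, Newton's equations become
\[
  m_i\zeta_i\ddot Z\ =\ -\frac{Z}{|Z|^3}\sum_{j\neq i}m_im_j\frac{\zeta_{ij}}{|\zeta_{ij}|^3}\,.
\]
Multiplying by $\overline{\zeta_i}$ and summing over $i$ gives $\ddot Z=-\kappa Z/|Z|^3$, where
\[
  \kappa\ =\ \Bigl(\sum_{i<j}\frac{m_im_j}{|\zeta_{ij}|}\Bigr)\Big/\Bigl(\sum_i m_i|\zeta_i|^2\Bigr)\ >\ 0\,.
\]
Now apply Lemma~\ref{L:Kepler}.
\end{proof}

As relative equilibria are entire, this completes the proof of Theorem~B.

\section{Braids and periodic motions}\label{S:C}

We prove Theorem~C. Once we have a holomorphic map to a configuration space, the estimate is J\"oricke's inequality between conformal module and entropy~\cite{Joricke}. We include its derivation to fix the constants.

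For $p\geq3$, let $M_p$ be the space of $p$ distinct labeled points in $\CC$, up to complex affine maps. Its universal cover is the Teichm\"uller space $\calT$ of the sphere with $p+1$ punctures. A loop of configurations is a pure braid, and its mapping class is the corresponding deck transformation of $\calT$. The braid is \emph{pseudo-Anosov with dilatation $\lambda>1$} if that mapping class is.

Let $d$ be the Teichm\"uller distance, which is half the logarithm of the least quasiconformal dilatation. We use two facts.
\begin{enumerate}
\item A holomorphic map from the unit disc, with the metric $|d\zeta|/(1-|\zeta|^2)$, to $(\calT,d)$ does not increase distances. This is due to Royden~\cite{Royden}; see~\cite{Gardiner} for punctured surfaces.
\item If $\varphi$ is pseudo-Anosov with dilatation $\lambda$, then $d(x,\varphi x)\geq\log\lambda$ for every $x\in\calT$. This is due to Bers~\cite{Bers}.
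\end{enumerate}

\begin{proof}[Proof of Theorem C]
Suppose that the masses have the shape property and that bodies $1,\dotsc,p$ trace the given braid. Let $S$ be the strip $|\im t|<H$. Then
\[
  t\ \longmapsto\ \Bigl(0\,,\ 1\,,\ \frac{z_{31}}{z_{21}}\,,\ \dotsc\,,\ \frac{z_{p1}}{z_{21}}\Bigr)
\]
is a holomorphic map $S\to M_p$ of period $T$. As $S$ is simply connected, it lifts to a holomorphic map $f\colon S\to\calT$. We have $f(T)=\varphi f(0)$, where $\varphi$ is pseudo-Anosov with dilatation $\lambda$.

The map $\zeta=\tanh(\pi t/4H)$ identifies $S$ with the unit disc. Under this identification, the distance from $0$ to $T$ is $\pi T/4H$. Facts (1) and (2) give
\[
  \log\lambda\ \leq\ d(f(0),f(T))\ \leq\ \frac{\pi T}{4H}\,.
\]

Now write $z(t)=\sum_k c_ke^{2\pi\ii kt/T}$. If $\limsup\|c_k\|^{1/|k|}<e^{-2\pi H/T}$, then this series and the series for $w$ both converge for $|\im t|<H$. This cannot happen when $H>\pi T/(4\log\lambda)$, which proves the second statement.
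\end{proof}

\section{Prescribed masses}\label{S:final}

Corollary~\ref{C:P} does not give $P_n$ explicitly. We now prove some results whose hypotheses may be checked for given masses.

\subsection{Three and four bodies}

\begin{Theorem}\label{Th:few}
Any three positive masses have the shape property. So do any four positive masses, no three of which satisfy~\eqref{Eq:triple}.
\end{Theorem}

\begin{proof}
Let $n\leq4$, and suppose that a motion is holomorphic on $D$ and has a collision at $t_*\in D$. It suffices to show that all $z_e$ have the same order at $t_*$. Continue the distances to a neighborhood of $t_*$, and expand them in $\tau=(t-t_*)^{1/2}$. This gives a solution over $\CC((\tau))$. For the valuation $v=\ord$ we have $\mu_i=0$ and $\gamma<0$, and the solution is balanced. By~\eqref{Eq:depth}, $\calF$ consists of the edges that maximize $a_e+b_e$.

Fix $e=ij\in\calF$, with depths $(\alpha,\beta)$. Let $B$ be the set of bodies $k$ with
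\[
  v(z_i-z_k)\geq\alpha\qquad\mbox{and}\qquad v(w_i-w_k)\geq\beta\,.
\]
By maximality, every edge within $B$ lies in $\calF$ and has depths $(\alpha,\beta)$. An edge $f\in\calF$ has $a_f=\alpha$ if and only if $b_f=\beta$. If such an edge has one endpoint in $B$, then it has both. For a body $k$, let $y^{(k)}$ be the vector whose $l$th entry is $z_e$ if $v(z_k-z_l)>\alpha$, and is zero otherwise. It satisfies the hypotheses of Lemma~\ref{L:facial}.

Suppose that $B=\{i,j\}$. By~\eqref{Eq:facial} with $y=y^{(i)}$, there is a second edge $kl\in\calF$ with depths $(\alpha,\beta)$ and with $v(z_i-z_k)>\alpha$. It is disjoint from $B$, so $n=4$ and $\{k,l\}$ is the complement of $B$. The same argument for $w$ shows that $b_{ik}$ or $b_{il}$ exceeds $\beta$. As $b_{kl}=\beta$, in either case $b_{ik}\geq\beta$. Then $k\in B$, a contradiction. Thus $|B|\geq3$.

If $B$ contains every body, then all $z_f$ have order $\alpha$, as required. Otherwise $n=4$, and we may assume that $B=\{1,2,3\}$. Write $\hat f$ for the leading coefficient of $f$. Applying~\eqref{Eq:facial} to $y^{(1)}$ and $y^{(2)}$, and doing the same for $w$, we obtain
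\[
  \frac{\hat u_{12}}{\hat z_{12}}=\frac{\hat u_{23}}{\hat z_{23}}=\frac{\hat u_{31}}{\hat z_{31}}
  \qquad\mbox{and}\qquad
  \frac{\hat u_{12}}{\hat w_{12}}=\frac{\hat u_{23}}{\hat w_{23}}=\frac{\hat u_{31}}{\hat w_{31}}\,.
\]
Hence there is a constant $c\neq0$ with $\hat w_f=c^2\hat z_f$ and $\hat r_f=\pm c\hat z_f$ for these three edges. It follows that $m_3\hat z_{12}^2$, $m_1\hat z_{23}^2$, and $m_2\hat z_{31}^2$ agree up to sign. Since $\hat z_{12}+\hat z_{23}+\hat z_{31}=0$, there are fourth roots of unity $\epsilon_k$ with
\[
  \epsilon_1m_1^{-1/2}+\epsilon_2m_2^{-1/2}+\epsilon_3m_3^{-1/2}\ =\ 0\,.
\]
The masses are positive, so the $\epsilon_k$ are all real or all imaginary. This gives~\eqref{Eq:triple}, which we excluded.
\end{proof}

In particular, Theorems B and C hold for four equal masses.

\subsection{Finite Fourier series}
A \emph{trigonometric polynomial} is a finite sum $\sum_\omega c_\omega e^{\ii\omega t}$ with arbitrary real frequencies $\omega$. Yu and Zhang~\cite{YZ} studied motions with a single harmonic in connection with Saari's conjecture. The following elementary argument needs no genericity.

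\begin{Theorem}\label{Th:trig}
For any $n$ and any positive masses, a motion whose positions are trigonometric polynomials is a relative equilibrium.
\end{Theorem}

\begin{proof}
A nonconstant real trigonometric polynomial has a largest frequency $\omega>0$. Its modulus is therefore comparable to $e^{\omega|\im t|}$ as $\im t\to-\infty$.

Each $z_ew_e$ is a real trigonometric polynomial. So is $U$, as it differs from the kinetic energy by a constant. Let $U_0$ be the sum of those $u_e$ that are constant. Continue the identity $U=\sum_eu_e$ along a path that avoids collisions and on which $\im t\to-\infty$. Every nonconstant $u_e$ tends to zero, so $U$ tends to $U_0$. Hence $U$ is the constant $U_0$. For real times, $U-U_0$ is the sum of the nonconstant $u_e$, each of which is positive. Thus there are none, and all distances are constant.

The motion is therefore a rigid rotation about the center of mass. Its rate is constant by conservation of angular momentum.
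\end{proof}

\section{Conclusion}
We showed that, for masses outside a hypersurface, the forces in the complexified planar $n$-body problem cannot stay bounded as a bounded configuration approaches a collision. For these masses, every motion other than a relative equilibrium has a singularity at a finite complex time. Its distance is bounded explicitly by the change of shape of any one triangle, or by the braid of a periodic motion. We removed the condition on the masses for three bodies and for finite Fourier series. We have not classified entire motions for the remaining masses when $n\geq4$, entire motions in space, or motions that are only meromorphic.

\end{document}
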